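\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbf p}
\newcommand{\bV}{\mathbf V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Harris and Janson inequalities of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ count the edges of a hypergraph that lie in a binomial random subset of its vertices. We prove that, wherever the cluster expansion of $\log\Pr[X=0]$ is truncated, the error lies between the sum of the negative terms and the sum of the positive terms of the next order, up to an explicit correction in the lower bound. No sparsity is assumed, and the expansion need not converge. The first two cases contain the Harris and Janson bounds. As a consequence, we remove both hypotheses from the cumulant estimate of Mousset, Noever, Panagiotou and Samotij and find its optimal leading constant. For edges of bounded size, we determine the best worst-case accuracy of a truncation, up to a constant in the exponent. The results give asymptotic formulas for nonexistence probabilities, and for the number of independent sets of a given size, that extend to a small multiple of the critical density when codegrees are small.
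\end{abstract}
\maketitle

\section{Introduction}

Consider a finite hypergraph $\Gamma$ with vertex set $\Omega$ and nonempty edges $\gamma_1,\dots,\gamma_N$. For $\p\in(0,1)^\Omega$, select each vertex $\omega$ with probability $p_\omega$, independently, and call the resulting set $\Omega_\p$. Write $X_i$ for the indicator of $\gamma_i\subseteq\Omega_\p$, and put
\[
X=\sum_iX_i,\qquad \mu_i=\E[X_i],\qquad \mu=\E[X],\qquad p_{\max}=\max_\omega p_\omega .
\]
This paper is about estimating $\Pr[X=0]$, ideally up to a factor $1+o(1)$. Standard instances are the probability that a random graph or hypergraph contains no copy of a given $F$, and the probability that a random subset of $[n]$ contains no arithmetic progression of length $r$.

\subsection{From Harris and Janson to cumulants}

The \emph{dependency graph} on $[N]$ joins distinct $i$ and $j$, written $i\sim j$, when $\gamma_i\cap\gamma_j\ne\emptyset$. A \emph{cluster} is a nonempty set $V\subseteq[N]$ that induces a connected subgraph. Set $X_V=\prod_{i\in V}X_i$ and
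\[
\Delta(V)=\E[X_V],\qquad
\kappa(V)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{P\in\pi}\Delta(P),
\]
where $\pi$ runs over the partitions of $V$. Let $\Delta_k$ and $\kappa_k$ be the sums of $\Delta(V)$ and $\kappa(V)$ over all clusters of size $k$. The inequalities of Harris~\cite{Ha} and Janson~\cite{JLR} give
\begin{equation}\label{eq:HJ}
\sum_i\log(1-\mu_i)\le\log\Pr[X=0]\le-\mu+\Delta_2
\end{equation}
for all $\Gamma$ and $\p$. To describe finer estimates, let
\[
\cE_k=\log\Pr[X=0]-\sum_{j=1}^k(-1)^j\kappa_j,\qquad \delta_1=\sum_i\mu_i^2 .
\]
Mousset, Noever, Panagiotou and Samotij~\cite[Theorem~9]{MNPS} proved that, for fixed $k$,
\begin{equation}\label{eq:MNPS}
\cE_k=O(\delta_1+\Delta_{k+1})
\end{equation}
along any sequence of pairs $(\Gamma,\p)$ that satisfies two hypotheses. The first is $p_{\max}\to0$. The second is that, uniformly over sets $V$ of any fixed size, the expected number of neighbours $i$ of $V$ with $X_i=1$, given $X_V=1$, is bounded. They suggested that these hypotheses might be unnecessary.

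Their estimate yields an asymptotic formula in the following situation. Suppose that all edges have size at most $r$ and all $p_\omega$ equal $p$. Let $d_j(A)$ count the edges of size $|A|+j$ that contain $A$, and let $D(\Gamma,p)$ be the maximum of $d_j(A)p^j$ over nonempty $A\subseteq\Omega$ and $j\ge1$. If $p\to0$ and $D(\Gamma,p)\le|\Omega|^{-\eps}$, then $\cE_k=O(\delta_1)+o(1)$ for some fixed $k$, see~\cite[Theorem~10]{MNPS}. To pass this polynomial bound on $D(\Gamma,p)$, we shall need estimates that are uniform in $k$.

\subsection{Main results}

The first result is a version of~\eqref{eq:MNPS} without hypotheses. Put
\[
\hat\delta=\sum_i\frac{\mu_i^2}{1-\mu_i}.
\]
This is $O(\delta_1)$ if the $\mu_i$ are bounded away from one. A hypergraph with a single edge shows that some correction to $\delta_1$ is needed when they are not.

\begin{theorem}\label{thm:cumulant}
There is an absolute constant $C$ such that, for all $\Gamma$, $\p$ and $k\ge1$,
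\[
-\eps_k\le(-1)^{k+1}\cE_k\le\Delta_{k+1}+\eps_k,
\qquad\text{where}\quad
\eps_k=(Ck)^k\bigl(\hat\delta+p_{\max}\Delta_{k+1}\bigr).
\]
In particular, $|\cE_k|\le(1+(Ck)^k)(\hat\delta+\Delta_{k+1})$.
\end{theorem}

When $p_{\max}\to0$, the theorem gives the sign of the main error term in~\eqref{eq:MNPS} and shows that its coefficient can be taken to be $1+o(1)$. It also implies the more technical~\cite[Theorem~11]{MNPS}.

Next we let $k$ grow. Suppose that all edges have size at most $r$, where $r\ge2$, and that all $p_\omega$ equal $p$. Call $(\Gamma,p)$ \emph{$(D,\eta)$-sparse} if $p\le\eta\le D$, $D(\Gamma,p)\le D$, and
\[
d_j(A)p^j\le\eta\qquad\text{for all $A\ne\emptyset$ and $j\ge1$ such that $|A|\ge2$ or $j=1$.}
\]
One can always take $\eta=D=\max\{p,D(\Gamma,p)\}$, but $\eta$ is often much smaller. For $D<1$ define
\[
K(D,\eta)=\log(1/\eta)\,\bigl(\log(1/D)\bigr)^{1/(r-1)} .
\]
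Define also the numbers $u_j$ by the formal expansion
\begin{equation}\label{eq:u}
\log\E[(1-t)^X]=\sum_{j\ge1}u_jt^j .
\end{equation}
An explicit formula for $u_j$ is given below. Using $u_j$ in place of $(-1)^j\kappa_j$ removes the error $\delta_1$.

\begin{theorem}\label{thm:range}
For every $r\ge2$ there are $c,C>0$ with the following property. If all edges have size at most $r$, the pair $(\Gamma,p)$ is $(D,\eta)$-sparse, $D\le c$, and $1\le k\le cK(D,\eta)$, then
\[
\Bigl|\log\Pr[X=0]-\sum_{j=1}^ku_j\Bigr|\le C\mu e^{-k}
\qquad\text{and}\qquad
|\cE_k|\le C(\delta_1+\mu e^{-k}).
\]
\end{theorem}

Take $\eta=D$ and the largest permitted $k$. As $\mu\to\infty$, the term $\mu e^{-k}$ tends to zero provided that
\begin{equation}\label{eq:range}
D\le\exp\bigl(-C_r(\log\mu)^{1-1/r}\bigr)
\end{equation}
for a suitable $C_r$. Since $\mu\le|\Omega|$ here, this replaces the polynomial condition of~\cite{MNPS} by a subpolynomial one. It is natural to hope that $D=o(1)$ would suffice. Part (ii) of the next result disproves this. If $k$ is chosen in terms of $r$, $D$ and an upper bound for $\mu$, then~\eqref{eq:range} is best possible up to the value of $C_r$.

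\begin{proposition}\label{prop:sharp}
\textup{(i)} For every $k\ge1$, the supremum of $|\cE_k|/(\hat\delta+\Delta_{k+1})$ over all $(\Gamma,\p)$ is at least $(k-1)!/\pi^k$. Moreover, the coefficient one of $\Delta_{k+1}$ in Theorem~\ref{thm:cumulant} cannot be decreased.

\textup{(ii)} For every $r\ge2$ there is $C$ such that, for all $0<D\le1/C$ and all positive integers $k$ and $M$, some $r$-uniform $(D,D)$-sparse pair has $M-1\le\mu\le M$, arbitrarily small $\delta_1$, and
\[
|\cE_k|\ge M\exp\bigl(-C(\log(1/D))^{r/(r-1)}\bigr).
\]
The same lower bound holds for $|\log\Pr[X=0]-\sum_{j\le k}u_j|$.
\end{proposition}

Theorems~\ref{thm:cumulant} and~\ref{thm:range} both come from a sequence of inequalities that continues~\eqref{eq:HJ}. Say that two clusters \emph{touch} if their union is a cluster. A sequence $\bV=(V_1,\dots,V_b)$ of $b\ge1$ clusters, with repetitions allowed, is \emph{linked} if the graph on $[b]$ that records which members touch is connected. Let $\phi(\bV)$ be the sum of $(-1)^{|E(H)|}$ over the connected spanning subgraphs $H$ of that graph. The \emph{size} and \emph{weight} of $\bV$ are
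\[
\|\bV\|=\sum_{l=1}^b|V_l|,\qquad
w(\bV)=(-1)^{\|\bV\|}\frac{\phi(\bV)}{b!}\prod_{l=1}^b\Delta(V_l).
\]
The formal series $\sum_\bV w(\bV)$ is the cluster expansion of $\log\Pr[X=0]$. The weights of the linked sequences of size $j$ add up to $u_j$; see Section~\ref{sec:facts}. Write $u_j=u_j^+-u_j^-$, where $u_j^+$ collects the positive weights and $-u_j^-$ the negative ones.

\begin{theorem}\label{thm:main}
For every hypergraph $\Gamma$, every $\p\in(0,1)^\Omega$ and every $k\ge0$,
\[
-u_{k+1}^--\sum_i\sum_{s\ge k+2}\frac{\mu_i^s}{s}
\;\le\;\log\Pr[X=0]-\sum_{j=1}^ku_j\;\le\;u_{k+1}^+ .
\]
\end{theorem}

We have $u_1^+=0$, $u_1^-=\mu$ and $u_2^+=\Delta_2$. Thus the lower bound for $k=0$ and the upper bound for $k=1$ are exactly the two halves of~\eqref{eq:HJ}. The proof applies to arbitrary increasing events with a dependency graph, a setting in which Janson's inequality is due to Riordan and Warnke~\cite{RW}.

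\subsection{Application: independent sets of a given size}

It was asked in~\cite{MNPS} whether such expansions can be used to find the number $i_m(\Gamma)$ of independent $m$-sets in a general hypergraph. They can. Let $n=|\Omega|$ and choose $\xi_1,\dots,\xi_m\in\Omega$ uniformly and independently. For $J\subseteq[m]$ with $2\le|J|\le r$, let $Y_J$ indicate that the points $\xi_a$, $a\in J$, are distinct and form an edge, or that $|J|=2$ and the two points coincide. Put $Y=\sum_JY_J$ and define $\tilde u_j$ by~\eqref{eq:u} with $Y$ in place of $X$. These numbers are again sums over linked sequences, two sets $J$ being adjacent if they intersect.

\begin{theorem}\label{thm:count}
For every $r\ge2$ there are $c,C>0$ with the following property. Suppose that all edges have between $2$ and $r$ vertices, $m\ge1$, and $(\Gamma,m/n)$ is $(D,\eta)$-sparse with $D\le c$. Then, for $1\le k\le cK(D,\eta)$,
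\[
\Bigl|\log i_m(\Gamma)-\log\frac{n^m}{m!}-\sum_{j=1}^k\tilde u_j\Bigr|\le Cme^{-k}.
\]
\end{theorem}

\subsection{Application: critical densities}

In an $r$-uniform hypergraph with $r\ge3$, the parameter $\eta$ constrains only $p$ and the degrees of sets with at least two vertices. If it is polynomially small, then $D$ may be a constant.

\begin{corollary}\label{cor:critical}
For all $r\ge3$ and $\eps>0$ there is $c>0$ such that the following holds for large $n$. Let $\Gamma$ be $r$-uniform with $n$ vertices, let $(\Gamma,p)$ be $(c,n^{-\eps})$-sparse, and put $k=\lceil\log n\rceil$. Then
\[
\Pr[X=0]=(1+O(p))\exp\Bigl(\sum_{j\le k}u_j\Bigr),\qquad
i_m(\Gamma)=(1+O(p))\frac{n^m}{m!}\exp\Bigl(\sum_{j\le k}\tilde u_j\Bigr),
\]
where the second formula assumes that $m=pn$ is an integer.
\end{corollary}

Indeed, $\mu\le pn$, and $K(c,n^{-\eps})/\log n=\eps(\log(1/c))^{1/(r-1)}$ is as large as we wish for small $c$. So Theorems~\ref{thm:range} and~\ref{thm:count} apply with this $k$.

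For arithmetic progressions of length $r\ge3$ in $[n]$, a vertex has degree at most $rn$ and a pair has degree at most $r^2$. Hence the corollary covers all $p\le c_rn^{-1/(r-1)}$, and counts the progression-free $m$-sets for all $m\le c_rn^{1-1/(r-1)}$. Here $\delta_1=O(p^2)$, so
\[
\Pr\bigl[[n]_p\text{ has no $r$-term progression}\bigr]=(1+O(p))\exp\Bigl(\sum_{j\le\lceil\log n\rceil}(-1)^j\kappa_j\Bigr).
\]
The asymptotic formula in~\cite{MNPS} requires $p\le n^{-1/(r-1)-\eps}$.

Similarly, let $F$ be an $\ell$-uniform hypergraph with at least three edges. Suppose that $\alpha=(e_F-1)/(v_F-\ell)$ exceeds $(e_H-1)/(v_H-\ell)$ for every proper subhypergraph $H$ with at least two edges. If $p\le cn^{-1/\alpha}$, then $n^{v_F-v_H}p^{e_F-e_H}$ is polynomially small for all such $H$, while $n^{v_F-\ell}p^{e_F-1}\le c^{e_F-1}$. The corollary, with ground set $\binom{[n]}{\ell}$, therefore gives the asymptotic probability of being $F$-free up to density $c_Fn^{-1/\alpha}$, in both the binomial and the uniform model.

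\subsection{Related work and open problems}

Stark and Wormald~\cite{SW} found asymptotic formulas for subgraph avoidance in $G_{n,p}$ and $G_{n,m}$ at densities polynomially below the critical one. R.-R.~Zhang~\cite{RZ} wrote $\log\Pr[X=0]$ as the cluster expansion used here and identified $(-1)^j\kappa_j$ with the contribution of pairwise disjoint clusters. His truncation bound is taken from~\cite{MNPS}. Galvin, McKinley, Perkins, Sarantis and Tetali~\cite{GMPST} proposed extending~\cite{MNPS} through zero-free regions for independence polynomials, but their conjecture for linear hypergraphs was disproved by S.~Zhang~\cite{SZ}.

For locally sparse hypergraphs, Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS1,JPPS2} and Kwan and Pham~\cite{KwPh} have determined the first-order asymptotics of $\log\Pr[X=0]$ at critical densities. The results of~\cite{JPPS2,KwPh} allow every constant multiple of the critical density and have an error $o(p|\Omega|)$ in the logarithm. Corollary~\ref{cor:critical} allows only small multiples, but its error is $O(p)$.

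Our proof of Theorem~\ref{thm:main} uses the chain rule and Harris's inequality, as do Boppana and Spencer~\cite{BS} and~\cite{MNPS}. Deleting one index at a time is a standard device for the hard-core gas~\cite{SS}. The idea of bounding a remainder through a recursion, regardless of convergence, goes back to work of Lieb~\cite{Li} and Penrose~\cite{Pe} on repulsive gases with positive activity. In our setting the activities have both signs, and we keep track of them with a second formal variable.

We have not optimised the constant in Corollary~\ref{cor:critical}. We also do not know whether some other way of summing the expansion gives an asymptotic formula for all hypergraphs with edges of bounded size and $D(\Gamma,p)$ at most a small constant.

\section{Proofs of Theorems~\ref{thm:cumulant} and~\ref{thm:range}}

In this section we assume Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:main}.

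\subsection{Facts about the cluster expansion}\label{sec:facts}

With Theorem~\ref{thm:count} in mind, we work a little more generally. A \emph{system} consists of indicators $X_1,\dots,X_N$ and a graph on $[N]$ such that $(X_i)_{i\in U}$ is independent of $(X_i)_{i\in V}$ whenever $U$ and $V$ are disjoint and have no edge between them. Clusters, cumulants and weights are defined as before.

We use three standard facts; see~\cite{SS} and~\cite[Chapter~5]{FV}. First, for indeterminates $z(V)$ indexed by clusters,
\begin{equation}\label{eq:formal}
\log\sum_{\mathcal F}\prod_{V\in\mathcal F}z(V)=\sum_{\bV}\frac{\phi(\bV)}{b!}\prod_{l=1}^bz(V_l),
\end{equation}
where $\mathcal F$ runs over the families of pairwise non-touching clusters. Second,
\begin{equation}\label{eq:ursell}
0\le(-1)^{b-1}\phi(\bV)\le(b-1)! .
\end{equation}
The third is the Koteck\'y--Preiss criterion~\cite{KP}, in the form of~\cite[Theorem~5.4]{FV}. Suppose that numbers $z(V)\ge0$ satisfy $\sum_{U\text{ touches }V}z(U)e^{|U|}\le|V|$ for every cluster $V$. Then, for every cluster $V$,
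\begin{equation}\label{eq:KP}
\sum_{\bV:\,V_1=V}\frac{|\phi(\bV)|}{(b-1)!}\prod_{l=2}^bz(V_l)\le e^{|V|}.
\end{equation}

The families $\mathcal F$ correspond to the subsets of $[N]$, by taking components, and $\Delta$ is multiplicative over components. With $z(V)=\Delta(V)\prod_{i\in V}(-t_i)$, the left side of~\eqref{eq:formal} is therefore $\log\E\prod_i(1-t_iX_i)$. Setting all $t_i=t$ gives $u_j=\sum_{\|\bV\|=j}w(\bV)$.

Call $\bV$ \emph{overlapping} if some index lies in two of its members. Expanding the logarithm shows that the coefficient of $\prod_{i\in W}t_i$ is $(-1)^{|W|}\kappa(W)$. This gives the identity of~\cite{RZ}:
\begin{equation}\label{eq:overlap}
u_j-(-1)^j\kappa_j=\sum_{\substack{\|\bV\|=j\\ \bV\text{ overlapping}}}w(\bV).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:cumulant}}

Let $\Sigma_1$ be the sum of $|w(\bV)|$ over the overlapping linked sequences of size at most $k+1$. Let $\Sigma_2$ be the same sum over the non-overlapping ones of size $k+1$ with at least two members. The sequences of size $k+1$ with one member all have the same sign and total weight $(-1)^{k+1}\Delta_{k+1}$. By Theorem~\ref{thm:main} and~\eqref{eq:overlap}, the number $(-1)^{k+1}\cE_k$ is within distance $\hat\delta+\Sigma_1+\Sigma_2$ of the interval $[0,\Delta_{k+1}]$.

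The union $W$ of a linked sequence is a cluster. At most $(2j)^j$ sequences of size $j$ have a given union, because such a sequence is described by a list of $j$ indices and a set of break points. Also $|w(\bV)|\le\prod_l\Delta(V_l)$ by~\eqref{eq:ursell}.

If $\bV$ has at least two members, then some $p_\omega$ occurs at least twice in $\prod_l\Delta(V_l)$. The product is then at most $p_{\max}\Delta(W)$, whence
\[
\Sigma_2\le(2k+2)^{k+1}p_{\max}\Delta_{k+1}.
\]
If $i$ lies in two members of $\bV$, then every $p_\omega$ with $\omega\in\gamma_i$ occurs at least twice. The product is then at most $\mu_i\Delta(W)$, and $|W|<\|\bV\|$. With $W$ running over clusters, we get
\[
\Sigma_1\le(k+1)(2k+2)^{k+1}\sum_i\mu_i\sum_{W\ni i,\ |W|\le k}\Delta(W).
\]
For every outcome of $\Omega_\p$,
\[
\sum_{W\ni i,\ |W|\le k}X_W\le2^k\Bigl(X_i+\sum_{W\ni i,\ |W|=k+1}X_W\Bigr).
\]
To see this, suppose that $X_i=1$ and consider the component of $i$ in the graph induced by $\{j:X_j=1\}$. If it has at most $k$ vertices, the left side is at most $2^k$. Otherwise, each cluster counted on the left lies in one counted on the right, and each of the latter has $2^k$ subsets containing $i$. Taking expectations and using $\mu_i\le p_{\max}$ gives
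\begin{equation}\label{eq:sigma1}
\Sigma_1\le(k+1)(2k+2)^{k+1}2^k\bigl(\delta_1+(k+1)p_{\max}\Delta_{k+1}\bigr).
\end{equation}
Hence $\hat\delta+\Sigma_1+\Sigma_2\le\eps_k$ for a large absolute constant $C$. \qed

\subsection{Proof of Theorem~\ref{thm:range}}

The bounds in Theorem~\ref{thm:main} involve only clusters of size at most $k+1$. So we may apply~\eqref{eq:KP} to these alone, even when the full expansion diverges. The parameter $\theta$ below equals one until Section~\ref{sec:count}.

\begin{lemma}\label{lem:KP}
Let $k\ge1$, $\theta\ge1$ and $L\ge e^2\theta$. Suppose that a system satisfies, for every $i$,
\begin{equation}\label{eq:KPhyp}
\sum_{V\ni i,\ |V|\le k+1}(e^2\theta)^{|V|}\Delta(V)\le L\mu_i
\qquad\text{and}\qquad
L\Bigl(\mu_i+\sum_{j\sim i}\mu_j\Bigr)\le\frac12,
\end{equation}
where $V$ runs over clusters. Then
\[
\theta^{k+1}(u_{k+1}^++u_{k+1}^-)+\sum_i\sum_{s\ge k+2}\frac{(\theta\mu_i)^s}{s}\le2L\mu e^{-k},
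\qquad
\sum_{j\le k}|u_j-(-1)^j\kappa_j|\le L^2\delta_1 .
\]
\end{lemma}

\begin{proof}
Put $z(V)=(e\theta)^{|V|}\Delta(V)$ if $|V|\le k+1$, and $z(V)=0$ otherwise. A cluster that touches $V$ contains an element of $V$ or a neighbour of one, so~\eqref{eq:KPhyp} implies the hypothesis of~\eqref{eq:KP}. Multiply~\eqref{eq:KP} by $z(V)$ and sum over $V\ni i$. Since weights are invariant under permuting the members, this gives
\begin{equation}\label{eq:rootedw}
\sum_{\substack{\|\bV\|\le k+1\\ i\in V_1\cup\dots\cup V_b}}(e\theta)^{\|\bV\|}|w(\bV)|\le L\mu_i .
\end{equation}
Thus $\theta^{k+1}(u_{k+1}^++u_{k+1}^-)\le L\mu e^{-k-1}$. As $\theta\mu_i\le e^{-2}$, we also have $\sum_{s\ge k+2}(\theta\mu_i)^s\le L\mu_ie^{-k}$. The first assertion follows.

For the second, fix $i$. In~\eqref{eq:formal}, take $z(V)=-t^{|V|}\Delta(V)$, multiplied by a further variable $x$ when $i\in V$. At most one member of any $\mathcal F$ contains $i$. Hence the argument of the logarithm has the form $f(t)(1-xg(t))$, for power series with $f(0)=1$ and $g(0)=0$. Compare coefficients of $x^s$ for $s\ge1$, using~\eqref{eq:ursell}. We find that $g(t)^s/s$ is the sum of $|w(\bV)|t^{\|\bV\|}$ over the sequences in which exactly $s$ members contain $i$.

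In particular $g$ has nonnegative coefficients, and by~\eqref{eq:rootedw} those of degree at most $k$ sum to at most $L\mu_i\le1/2$. The sequences of size at most $k$ in which $i$ is repeated therefore have total absolute weight at most $\sum_{s\ge2}(L\mu_i)^s/s\le L^2\mu_i^2$. Sum over $i$ and apply~\eqref{eq:overlap}.
\end{proof}

It remains to count clusters. The difficulty is that a small vertex set with many edges supports a great many of them. We show that any such set can be built using many steps that each cost a factor $\eta$.

\begin{lemma}\label{lem:rooted}
For all $r\ge2$ and $B\ge1$ there are $c>0$ and $L\ge B$ such that the following holds. If all edges have size at most $r$ and $(\Gamma,p)$ is $(D,\eta)$-sparse with $D\le c$, then, for every $i$,
\[
\sum_{V\ni i,\ |V|\le cK(D,\eta)}B^{|V|}\Delta(V)\le L\mu_i ,
\]
where $V$ runs over clusters.
\end{lemma}

\begin{proof}
Write $K=K(D,\eta)$. A \emph{construction} is a sequence of edges $\beta_0=\gamma_i,\beta_1,\dots,\beta_h$ such that, with $U_l=\beta_0\cup\dots\cup\beta_l$, both
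\[
A_l=\beta_l\cap U_{l-1}\qquad\text{and}\qquad Z_l=\beta_l\setminus U_{l-1}
\]
are nonempty for $1\le l\le h$. Put $Z_0=\beta_0$ and $U_{-1}=\emptyset$. Step $l\ge1$ is \emph{tight} if $|A_l|\ge2$ or $|Z_l|=1$. Otherwise it is \emph{free}, and the single vertex of $A_l$ is its \emph{anchor}. A set is \emph{reachable} if it is the union of a construction.

The union of the edges of a cluster containing $i$ is reachable. For each reachable $W$ with $|W|\le rK$, fix a construction of $W$ with as many tight steps as possible. Say that it has $h=h(W)$ steps, of which $s=s(W)$ are tight.

\smallskip
\emph{Step 1: $W$ contains at most $3r^r(h+1)(s+1)^{r-1}$ edges.}
For reachable $U\subseteq W$, let $F(U)$ be the set of vertices outside $U$ that belong to an edge $\beta\subseteq W$ which would be a tight step after $U$. We claim that
\begin{equation}\label{eq:frontier}
|F(U)|\le rs .
\end{equation}
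Start with a construction of $U$ and append such edges, each containing a vertex not yet covered, until $F(U)$ is covered. This takes at least $|F(U)|/r$ steps, and all of them are tight. Then go through $\beta_1,\dots,\beta_h$ and append each edge that is not yet covered. The result is a construction of $W$, so~\eqref{eq:frontier} follows from the maximality of $s$.

Next fix a nonempty $A\subseteq W$, and let $T$ be the set of $x\in W\setminus A$ for which $A\cup\{x\}$ is an edge. Suppose that $T\ne\emptyset$, and take the least $l$ such that $U_l$ meets $A\cup T$. Then $|U_l\cap T|\le r$, and $U_l$ meets $A\cup\{x\}$ for some $x\in T$. The set $U=U_l\cup A\cup\{x\}$ is reachable and $T\setminus U\subseteq F(U)$. Therefore
\begin{equation}\label{eq:book}
|T|\le rs+r+1\le2r(s+1).
\end{equation}

Now let $\beta\subseteq W$ be an edge with at least two vertices, and take the least $l$ with $|\beta\cap U_l|\ge2$. Then $|\beta\cap U_{l-1}|\le1$ and $\beta\setminus U_l\subseteq F(U_l)$. So we can delete one vertex from $\beta$ to leave a subset $A$ of $Z_l\cup F(U_l)$ that meets $Z_l$. By~\eqref{eq:frontier}, for each $l$ there are at most $r(r(s+1))^{r-2}$ such sets of size at most $r-1$. Together with~\eqref{eq:book}, this leaves at most $2r^r(h+1)(s+1)^{r-1}$ choices for $\beta$. There are at most $|W|\le r(h+1)$ edges of size one, which completes Step~1.

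\smallskip
\emph{Step 2: for all $h$ and $s$,}
\begin{equation}\label{eq:sets}
\sum_{W:\ h(W)=h,\ s(W)=s}p^{|W|}\le2^r\mu_iD^{h/4}\eta^{s/4}.
\end{equation}
The sets $Z_l$ are disjoint. Hence reordering a construction does not change the sets $A_l$ and $Z_l$ of any step, as long as each step is performed after its $A_l$ has appeared. We reorder as follows, numbering the vertices as they appear and breaking ties by a fixed order of $\Omega$. If the anchor of some remaining free step has appeared, perform a free step whose anchor has the smallest number. Otherwise, perform the first remaining step of the original order. In the new order, the numbers of the anchors form a nondecreasing sequence.

The \emph{pattern} of the reordered construction records, for each step, whether it is tight, the size of $Z_l$, and the numbers of the vertices in $A_l$. Put $H=r(h+1)$. There are at most $2^{H+h}$ nondecreasing sequences of length $h-s$ in $[H]$, and so at most $(2r)^h2^{H+h}H^{rs}$ patterns.

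Given the pattern and the earlier edges, $A_l$ is determined. The sum of $p^{|Z_l|}$ over the choices of $\beta_l$ is at most $D$ for a free step and at most $\eta$ for a tight one. Thus the left side of~\eqref{eq:sets} is at most
\[
2^r\mu_i\,(2^{r+2}r)^h\,H^{rs}\,D^{h-s}\eta^s .
\]
We may assume that $h\le rK\le r\log^2(1/\eta)$. For small $c$ we then have $H^r\le\eta^{-1/4}$ and $2^{r+2}r\le D^{-1/4}$. Since $D^{h-s}\eta^{s/2}\le D^{h/2}$, this proves~\eqref{eq:sets}.

\smallskip
\emph{Step 3: summation.}
Let $1\le j\le cK$. A set containing $\nu$ edges is the union of at most $\binom\nu j\le(e\nu/j)^j$ clusters of size $j$. By Steps 1 and 2,
\[
\sum_{V\ni i,\ |V|=j}\Delta(V)\le2^r\mu_i\Bigl(\frac{3er^r}{j}\Bigr)^j
\sum_{h\ge0}D^{h/4}(h+1)^j\sum_{s\ge0}\eta^{s/4}(s+1)^{(r-1)j}.
\]
For $a\ge1$ and $q>0$ we have $1+h\le(1+q/a)e^{ah/q}$, and hence $\sum_{h\ge0}e^{-2ah}(h+1)^q\le2(1+q/a)^q$. The right side above is therefore at most $2^{r+2}\mu_i\psi_j^j$, where
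\[
\psi_j=3er^r\Bigl(\frac1j+\frac8{\log(1/D)}\Bigr)\Bigl(1+\frac{8rj}{\log(1/\eta)}\Bigr)^{r-1}.
\]
If $j\le\log(1/\eta)$, the last factor is bounded in terms of $r$. Otherwise $1/j\le1/\log(1/D)$, and $\psi_j=O_r((j/K)^{r-1})$. In both cases,
\[
\psi_j\le C_0\Bigl(\frac1j+\frac1{\log(1/D)}+\Bigl(\frac jK\Bigr)^{r-1}\Bigr)
\]
for some $C_0=C_0(r)$. For small $c$ this gives $B\psi_j\le BC_0/j+1/2$. The lemma follows because $\sum_{j\ge1}(BC_0/j+1/2)^j$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Take $L$ from Lemma~\ref{lem:rooted} with $B=e^2$. If $c$ is small enough, that lemma gives the first condition in~\eqref{eq:KPhyp} with $\theta=1$. The second condition holds as well, because $\mu_i+\sum_{j\sim i}\mu_j\le rp(1+rD)$ and $p\le D\le c$. Now combine Lemma~\ref{lem:KP} with Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

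Consider a system with $\Pr[X=0]>0$. For a cluster $V$ and a set $S\subseteq[N]\setminus V$, put
\[
\rho(V,S)=\E[X_V\mid X_i=0\text{ for all }i\in S].
\]
For $\theta\ge1$, call the system \emph{$\theta$-bounded} if $\rho(V,S)\le\theta^{|V|}\Delta(V)$ for all such $V$ and $S$. Harris's inequality says that an increasing event and a decreasing event in a product space are nonpositively correlated. The system defined by $(\Gamma,\p)$ is therefore $1$-bounded, and Theorem~\ref{thm:main} is a special case of the following.

\begin{proposition}\label{prop:theta}
For every $\theta$-bounded system and every $k\ge0$,
\[
-\theta^{k+1}u_{k+1}^--\sum_i\sum_{s\ge k+2}\frac{(\theta\mu_i)^s}{s}
\le\log\Pr[X=0]-\sum_{j=1}^ku_j\le\theta^{k+1}u_{k+1}^+ .
\]
\end{proposition}

We shall find one recursion that is satisfied both by the numbers $\rho(V,S)$ and by their formal expansions. The required kind of remainder bound is preserved by every operation in this recursion.

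\subsection{Remainders of formal series}

Let $\cP$ be the set of formal series $f=\sum_{j,b\ge0}f_{j,b}t^jy^b$ with nonnegative coefficients and finitely many terms for each $j$. We think of evaluating $f$ at $t=y=-1$, and accordingly define
\[
f_j^+=\sum_{b:\ j+b\text{ even}}f_{j,b},\qquad f_j^-=\sum_{b:\ j+b\text{ odd}}f_{j,b},
\]
\[
T_j(f)=\sum_{l<j}(f_l^+-f_l^-),\qquad I_j(f)=[-f_j^-,f_j^+].
\]
Both $T_j$ and $I_j$ are additive in $f$ and commute with multiplication by positive numbers. The interval $I_j(f)$ contains $0$ and $f_j^+-f_j^-$. For $j\ge1$,
\begin{equation}\label{eq:shift}
\begin{aligned}
T_j(tf)&=-T_{j-1}(f),&\qquad I_j(tf)&=-I_{j-1}(f),\\
T_j(tyf)&=T_{j-1}(f),& I_j(tyf)&=I_{j-1}(f).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:product}
Let $f,g\in\cP$, let $x,x'$ be real numbers, and let $\alpha,\beta,\theta\ge1$. Suppose that
\[
x-T_j(f)\in\alpha\theta^jI_j(f)\qquad\text{and}\qquad x'-T_j(g)\in\beta\theta^jI_j(g)
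\]
for $0\le j\le k$. Then $xx'-T_j(fg)\in\alpha\beta\theta^jI_j(fg)$ for $0\le j\le k$.
\end{lemma}

\begin{proof}
Since $T_0(g)=0$,
\[
xx'-T_j(fg)=(x-T_j(f))(x'-T_0(g))+\sum_{l<j}(f_l^+-f_l^-)(x'-T_{j-l}(g)).
\]
The right side belongs to $\alpha\beta\theta^j\sum_{l=0}^jI_l(f)\cdot I_{j-l}(g)$. Moreover,
\[
I_l(f)\cdot I_{j-l}(g)\subseteq\bigl[-f_l^+g_{j-l}^--f_l^-g_{j-l}^+,\ f_l^+g_{j-l}^++f_l^-g_{j-l}^-\bigr],
\]
and the intervals on the right add up to $I_j(fg)$.
\end{proof}

\subsection{The recursion}

Let $c(U)$ be the number of components of the graph induced by $U$, with $c(\emptyset)=0$ and $\Delta(\emptyset)=1$. For a set $S$ and a cluster $V$ disjoint from it, define
\[
Q_S=\sum_{U\subseteq S}t^{|U|}(-y)^{c(U)}\Delta(U),\qquad
Q_S^V=\sum_{U\subseteq S}t^{|U|}(-y)^{c(V\cup U)-1}\Delta(V\cup U).
\]
Since $Q_S=1$ at $t=0$, the quotient $R(V,S)=Q_S^V/Q_S$ is a formal power series in $t$ whose coefficients are polynomials in $y$. Its coefficient of $t^0$ is $\Delta(V)$. For $i\in S$ and $S'=S\setminus\{i\}$, separating the sets $U$ that contain $i$ gives
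\begin{equation}\label{eq:Q}
Q_S=Q_{S'}\bigl(1-tyR(\{i\},S')\bigr).
\end{equation}

\begin{lemma}\label{lem:envelope}
In a $\theta$-bounded system, $R(V,S)\in\cP$ and, for all $j\ge0$,
\[
\rho(V,S)-T_j(R(V,S))\in\theta^{|V|+j}I_j(R(V,S)).
\]
\end{lemma}

\begin{proof}
We use induction on $|S|$, for all $V$ at once. If $S$ contains no neighbour of $V$, then independence gives $\rho(V,S)=\Delta(V)=R(V,S)$, and the claims hold.

Otherwise choose a neighbour $i\in S$ of $V$. Put $S'=S\setminus\{i\}$ and $V'=V\cup\{i\}$, so that $V'$ is a cluster. From $Q_S^V=Q_{S'}^V+tQ_{S'}^{V'}$ and~\eqref{eq:Q} we obtain
\begin{equation}\label{eq:Rrec}
R(V,S)=R(V,S')+tR(V',S')+ty\,R(\{i\},S')R(V,S).
\end{equation}
Solving for $R(V,S)$ by a geometric series shows that $R(V,S)\in\cP$. The definition of conditional expectation gives $\rho(V,S)(1-\rho(\{i\},S'))=\rho(V,S')-\rho(V',S')$, that is,
\begin{equation}\label{eq:rhorec}
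\rho(V,S)=\rho(V,S')-\rho(V',S')+\rho(\{i\},S')\rho(V,S).
\end{equation}

We now run a second induction, on $j$. For $j=0$ the claim reads $0\le\rho(V,S)\le\theta^{|V|}\Delta(V)$, which is our hypothesis. Let $j\ge1$, and denote the three summands in~\eqref{eq:Rrec} by $F_1,F_2,F_3$. The first induction and~\eqref{eq:shift} give
\[
\rho(V,S')-T_j(F_1)\in\theta^{|V|+j}I_j(F_1),\qquad
-\rho(V',S')-T_j(F_2)\in\theta^{(|V|+1)+(j-1)}I_j(F_2).
\]
The claim holds for $(\{i\},S')$ at all orders by the first induction, and for $(V,S)$ at orders up to $j-1$ by the second. So Lemma~\ref{lem:product}, at order $j-1$, and~\eqref{eq:shift} give
\[
\rho(\{i\},S')\rho(V,S)-T_j(F_3)\in\theta^{1+|V|+(j-1)}I_j(F_3).
\]
Add these three relations and use~\eqref{eq:Rrec} and~\eqref{eq:rhorec}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:theta}}

Put $x_i=\rho(\{i\},[i-1])$ and $R_i=R(\{i\},[i-1])$. Then $0\le x_i\le\theta\mu_i$, and $x_i<1$ because $\Pr[X=0]>0$. The chain rule and~\eqref{eq:Q} give
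\[
-\log\Pr[X=0]=\sum_i\sum_{s\ge1}\frac{x_i^s}{s},\qquad
A:=-\log Q_{[N]}=\sum_i\sum_{s\ge1}\frac{(tyR_i)^s}{s}.
\]
For $1\le s\le k+1$, Lemmas~\ref{lem:product} and~\ref{lem:envelope} show that $x_i^s-T_{k+1-s}(R_i^s)\in\theta^{k+1}I_{k+1-s}(R_i^s)$. By~\eqref{eq:shift}, this says that
\[
x_i^s-T_{k+1}((tyR_i)^s)\in\theta^{k+1}I_{k+1}((tyR_i)^s).
\]
For $s\ge k+2$, the series $(tyR_i)^s$ has no terms of degree at most $k+1$ in $t$. Summing, we find that
\begin{equation}\label{eq:final}
-\log\Pr[X=0]-\sum_i\sum_{s\ge k+2}\frac{x_i^s}{s}-T_{k+1}(A)\in\theta^{k+1}I_{k+1}(A).
\end{equation}

To identify $A$, apply~\eqref{eq:formal} with $z(V)=-yt^{|V|}\Delta(V)$. By~\eqref{eq:ursell}, we get $A=\sum_\bV|w(\bV)|t^{\|\bV\|}y^b$, and a nonzero $w(\bV)$ has sign $(-1)^{\|\bV\|+b-1}$. Hence $A_j^+=u_j^-$ and $A_j^-=u_j^+$. Thus $T_{k+1}(A)=-\sum_{j\le k}u_j$ and $I_{k+1}(A)=[-u_{k+1}^+,u_{k+1}^-]$, and the proposition follows from~\eqref{eq:final}. \qed

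\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

The $Y_J$ form a system, and $i_m(\Gamma)=\Pr[Y=0]\,n^m/m!$. We check the hypotheses of Proposition~\ref{prop:theta} and Lemma~\ref{lem:KP} with $\theta=2^r$. Put $p=m/n$ and let $N_l$ be the number of edges of size $l$. For every $a\in[m]$,
\begin{equation}\label{eq:star}
\sum_{J\ni a}\E[Y_J]\le p+\sum_{l=2}^r\binom{m-1}{l-1}\frac{l!\,N_l}{n^l}
\le p+\frac1n\sum_{\omega\in\Omega}\sum_{j=1}^{r-1}d_j(\{\omega\})p^j\le rD .
\end{equation}

In place of Harris's inequality we use the induction from the local lemma~\cite{EL}. For a family $S$ of sets $J$, let $P(S)$ be the probability that $Y_J=0$ for all $J\in S$. For $I\subseteq[m]$, let $S^I$ consist of the members of $S$ that are disjoint from $I$. Assuming $2^rrD\le1$, we claim that
\begin{equation}\label{eq:LLL}
P(S)\ge\tfrac12P(S^{\{a\}})\qquad\text{for all $S$ and $a$.}
\end{equation}
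We use induction on $|S|$, and may assume that $S^{\{a\}}\ne S$. For $J\in S$ with $a\in J$, the induction hypothesis, applied $|J|-1$ times, gives $P(S^J)\le2^{r-1}P(S^{\{a\}})$. Hence, by independence and~\eqref{eq:star},
\[
P(S^{\{a\}})-P(S)\le\sum_{J\in S,\ J\ni a}\E[Y_J]P(S^J)\le2^{r-1}rD\,P(S^{\{a\}}),
\]
which proves~\eqref{eq:LLL}. It follows that $\Pr[Y=0]\ge2^{-m}$. If $I$ is the union of the sets in a cluster $V$, it also follows that $\rho(V,S)\le\Delta(V)P(S^I)/P(S)\le2^{r|V|}\Delta(V)$. So the system is $2^r$-bounded.

Next define a hypergraph $\Gamma'$ on $\Omega\times[m]$. For each $J$ and each assignment $(\omega_a)_{a\in J}$ that makes $Y_J=1$, it has the edge $\{(\omega_a,a):a\in J\}$, which we say lies \emph{over} $J$. Give every vertex of $\Gamma'$ probability $1/n$.

Consider the edges of $\Gamma'$ that extend a nonempty set $A'$ by $j\ge1$ vertices. Those that come from edges of $\Gamma$ exist only if $A'$ projects injectively onto a set $A\subseteq\Omega$, and then there are at most $d_j(A)m^j$ of them. Those that come from coincidences exist only if $|A'|=j=1$, and then there are at most $m$. Since $p\le\eta$, the pair $(\Gamma',1/n)$ is $(2D,2\eta)$-sparse. Note that $K(2D,2\eta)\ge K(D,\eta)/4$ when $D\le1/4$.

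For a cluster $V$ with union $I$, the moment $\Delta(V)$ is $n^{-|I|}$ times the number of assignments $I\to\Omega$ that make $Y_J=1$ for all $J\in V$. Each such assignment yields a cluster of $|V|$ edges of $\Gamma'$, one over each $J\in V$, whose joint moment is $n^{-|I|}$. That cluster determines both $V$ and the assignment. Also, the probabilities of the edges over $J$ sum to $\E[Y_J]$. Apply Lemma~\ref{lem:rooted} to $\Gamma'$ with $B=e^22^r$ and sum over the edges over $J$. For small $c$, this gives the first condition in~\eqref{eq:KPhyp} for the system $(Y_J)$, with $L=L(r)$.

The second condition follows from~\eqref{eq:star} once $Lr^2D\le1/2$. Finally, $\E[Y]\le rDm\le m$. Proposition~\ref{prop:theta} and Lemma~\ref{lem:KP} now give $|\log\Pr[Y=0]-\sum_{j\le k}\tilde u_j|\le2Lme^{-k}$. \qed

\section{Proof of Proposition~\ref{prop:sharp}}

\subsection{Stars}

Let $\Gamma$ be a star with $n$ edges. Give its centre probability $q$ and each leaf probability $\lambda/n$. Let $b_j(q)$ be the $j$th cumulant of a Bernoulli variable with mean $q$. As $n\to\infty$, we have $\hat\delta\to0$ and
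\[
\Delta_j\to\frac{q\lambda^j}{j!},\qquad
\kappa_j\to\frac{b_j(q)\lambda^j}{j!},\qquad
\log\Pr[X=0]\to\log(1-q+qe^{-\lambda}).
\]
The last function has Taylor series $\sum_jb_j(q)(-\lambda)^j/j!$. Letting $n\to\infty$ and then $\lambda\to0$, we get
\[
(-1)^{k+1}\cE_k/\Delta_{k+1}\to b_{k+1}(q)/q,\qquad \hat\delta/\Delta_{k+1}\to0 .
\]
As $q\to0$, the ratio $b_{k+1}(q)/q$ tends to one and $p_{\max}=q$ tends to zero. So the coefficient one is optimal.

The product formula $\cosh(x/2)=\prod_{l\ge0}\bigl(1+x^2/((2l+1)\pi)^2\bigr)$ shows that $|b_j(1/2)|\ge2(j-1)!/\pi^j$ for even $j$. For odd $k$, take $q=1/2$. For even $k$, use the standard recursion $b_{k+1}(q)=q(1-q)b_k'(q)$. Since $b_k(0)=0$, some $q\in(0,1/2)$ has $|b_k'(q)|=2|b_k(1/2)|$, and then $|b_{k+1}(q)|/q\ge|b_k(1/2)|$. In both cases $|b_{k+1}(q)|/q\ge(k-1)!/\pi^k$, which proves~(i).

\subsection{Complete hypergraphs}

Let $\Gamma$ be the complete $r$-uniform hypergraph on $n$ vertices, with $p=\lambda/n$ and $0<\lambda\le D$. This pair is $(D,D)$-sparse. Let $a(v,j)$ count the connected $r$-uniform hypergraphs with vertex set $[v]$ and $j$ edges. As $n\to\infty$, both $\Delta_j$ and $\kappa_j=(1+O_j(p))\Delta_j$ tend to $\sum_va(v,j)\lambda^v/v!$. The event $X=0$ says that fewer than $r$ vertices are selected. Hence $\cE_k\to f_k(\lambda)$, where
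\[
f_k(\lambda)=g(\lambda)-\sum_{v\le rk}\frac{\lambda^v}{v!}\sum_{j=1}^k(-1)^ja(v,j),
\qquad
g(\lambda)=-\lambda+\log\sum_{l=0}^{r-1}\frac{\lambda^l}{l!}.
\]
By~\eqref{eq:overlap} and~\eqref{eq:sigma1}, the quantity $\log\Pr[X=0]-\sum_{j\le k}u_j$ has the same limit.

Write $\ell=\log(1/D)$. It suffices to prove that
\begin{equation}\label{eq:goal}
\max_{0\le\lambda\le D}|f_k(\lambda)|\ge2\exp(-C\ell^{r/(r-1)}).
\end{equation}
Indeed, choose a maximising $\lambda$, which is positive since $f_k(0)=0$, and a large $n$. The expected number of edges is some $\mu_0\le1$. Take $\lfloor M/\mu_0\rfloor\ge M$ disjoint copies. Expectations and truncation errors add over the copies, and $\delta_1\le Mp^r$ is as small as we wish.

The function $g$ is analytic and satisfies $|g|\le2$ on the disc $|\lambda|\le1/2$. Its $v$th Taylor coefficient therefore has modulus at most $2^{v+1}$. It is not a polynomial, because it is real analytic on $[0,\infty)$ and $g(\lambda)+\lambda\sim(r-1)\log\lambda$ at infinity. Thus no $f_k$ vanishes identically. For bounded $k$ and small $D$ we get $|f_k(D)|\ge D^{O(1)}$, which implies~\eqref{eq:goal}. So we may assume that $k$ is large in terms of $r$.

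Put $B=(9\cdot7^r)^3$ and $v=\lceil r(Bk)^{1/r}\rceil$. Then $v\le k/2$ and $E:=\binom vr\ge Bk$. Fix a connected $r$-uniform hypergraph on $[v]$ with $h\le v$ edges. Adding any $k-h$ further edges shows that
\[
a(v,k)\ge\binom{E-h}{k-h}\ge B^{k/2}.
\]
Adding an edge preserves connectivity, so $(j+1)a(v,j+1)\ge(E-j)a(v,j)$. Hence $a(v,j+1)\ge2a(v,j)$ for $j<k$, and $|\sum_{j\le k}(-1)^ja(v,j)|\ge a(v,k)/2$. Since $v!=e^{o(k)}$, the coefficient of $\lambda^v$ in $f_k$ has modulus at least
\[
\frac{B^{k/2}}{2\,v!}-2^{v+1}\ge B^{k/3}=9^k7^{rk}.
\]

Let $P$ be the Taylor polynomial of $f_k$ of degree $rk$. By Bernstein's classical inequality, a polynomial of degree at most $d$ that is bounded by one on $[-1,1]$ is bounded by $\max|z\pm\sqrt{z^2-1}|^d$ at a complex point $z$. For $|z|\le3$ this is at most $7^d$. Rescaling gives $\max_{|\lambda|=D}|P|\le7^{rk}\max_{[0,D]}|P|$, so Cauchy's estimate yields $\max_{[0,D]}|P|\ge9^kD^v$.

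Beyond degree $rk$, the coefficients of $f_k$ are those of $g$. For $D\le1/8$ we therefore have $|f_k-P|\le4(2D)^{rk+1}\le D^v$ on $[0,D]$. With $C_1=2rB^{1/r}$, it follows that
\[
\max_{[0,D]}|f_k|\ge(9^k-1)D^v\ge2\exp\bigl(k-C_1k^{1/r}\ell\bigr)\ge2\exp\bigl(-(C_1\ell)^{r/(r-1)}\bigr).
\]
For the last inequality, consider separately whether or not $k\ge(C_1\ell)^{r/(r-1)}$. This proves~\eqref{eq:goal}, and with it~(ii). \qed

\end{document}
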